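\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hv}{H_{\textup{van}}}
\newcommand{\Hp}{H_{\textup{prim}}}
\newcommand{\prim}{\textup{prim}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Topological Abel-Jacobi map and residues of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth hyperplane section of a smooth complex projective variety $X$ of odd dimension. Zhao and Schnell each defined a map from the vanishing cohomology of $Y$ to the primitive intermediate Jacobian of $X$, and Zhang proved that the two maps agree. We give a short proof. On $X\setminus Y$, the current that appears as a correction term in Zhao's formula is Schnell's real lift, and the chain in that formula gives the integral lift. Neither the mixed Hodge structure of the pair $(X,Y)$ nor duality of mixed Hodge structures is needed. The same argument gives Zhang's integral formula for the map, with one sign corrected.
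\end{abstract}

\maketitle

\section{Introduction}

A divisor $D$ of degree zero on a compact Riemann surface $X$ determines a point of the Jacobian in two classical ways. One can integrate holomorphic one-forms over a chain with boundary $D$. One can also take the differential of the third kind that has real periods and whose integral around each point is the multiplicity of that point in $D$. Its periods modulo $\Z$ give a point of $H^1(X,\R)/H^1(X,\Z)\cong J(X)$. By the reciprocity law, the two points are the same.

For algebraic cycles in higher dimension, the first construction becomes Griffiths' Abel-Jacobi map \cite{Griffiths} and the second becomes Carlson's extension class \cite{Carlson}. Their comparison goes back to \cite{EV} and \cite{Jan}; see \cite[Section 3]{KLM}. This paper concerns the same comparison for topological cycles on a hyperplane section.

\subsection{Topological Abel-Jacobi Map}
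From now on, $X$ is a smooth complex projective variety of dimension $m=2n-1$, $\iota:Y\hookrightarrow X$ is a smooth hyperplane section, and $U=X\setminus Y$. Forms and cohomology have complex coefficients unless indicated otherwise. Put
\begin{align*}
\Hp^m(X)&=\ker\big(\iota^*:H^m(X)\to H^m(Y)\big),\\
\Hv^{m-1}(Y)&=\ker\big(\iota_*:H^{m-1}(Y)\to H^{m+1}(X)\big),\\
H_0^m(X)&=\operatorname{coker}\big(\iota_*:H^{m-2}(Y)\to H^m(X)\big),
\end{align*}
and likewise over $\Z$ and $\R$. The primitive intermediate Jacobian $J_{\prim}(X)$ is the quotient of $(F^n\Hp^m(X))^{\vee}$ by the \emph{periods}, that is, by the integrals over integral $m$-cycles of $X$.

Fix a K\"ahler metric on $X$ and restrict it to $Y$. For $\alpha\in\Hv^{m-1}(Y)$, let $h_\alpha$ be its harmonic representative. The space of smooth $m$-forms on $X$ is $\operatorname{im}d\oplus\ker d^*$, and we define a current $T_\alpha$ on it by
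\begin{equation}\label{Eqn_T}
T_\alpha(du)=-\int_Y u\wedge h_\alpha,\qquad T_\alpha=0\ \text{ on }\ker d^*.
\end{equation}
The integral vanishes for closed $u$ because $\iota_*\alpha=0$, so $T_\alpha$ is well defined. The assignment $\alpha\mapsto T_\alpha$ is linear and commutes with complex conjugation.

\begin{definition}[Zhao \cite{Zhao}; see {\cite[Definition 4.1]{Zhang}}]
For $\alpha\in\Hv^{m-1}(Y,\Z)$, choose a smooth integral cycle $\gamma$ in $Y$ that is Poincar\'e dual to $\alpha$, and a smooth integral chain $\Gamma$ in $X$ with $\partial\Gamma=\gamma$. \emph{Zhao's map} sends $\alpha$ to the class in $J_{\prim}(X)$ of the functional
\begin{equation}\label{Eqn_Zhao}
A_\alpha([\omega])=\int_\Gamma\omega-\int_\gamma\tau+\int_Y\tau\wedge h_\alpha+T_\alpha(\omega).
\end{equation}
Here $\omega$ is a closed form with class in $F^n\Hp^m(X)$, and $\tau$ is a form on $Y$ with $d\tau=\omega|_Y$.
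\end{definition}

\subsection{Construction via Mixed Hodge Structures}
The Gysin sequence gives a sequence of mixed Hodge structures
\begin{equation}\label{Eqn_Gysin}
0\to H_0^m(X)\to H^m(U)\xrightarrow{\Res}\Hv^{m-1}(Y)(-1)\to0,
\end{equation}
which is also exact over $\Z$. We regard $H_0^m(X)$ as a subspace of $H^m(U)$. The outer terms have the consecutive weights $m$ and $m+1$. Hence $\Res$ has a unique linear section $s_\R$ such that
\begin{equation}\label{Eqn_sR}
s_\R(\bar\alpha)=\overline{s_\R(\alpha)},\qquad
s_\R\big(F^a\Hv^{m-1}(Y)\big)\subseteq F^{a+1}H^m(U)\quad\text{for all }a.
\end{equation}
This is Deligne's real splitting; its construction is recalled in Section \ref{Section_U}.

\begin{definition}[Schnell; see {\cite[Definition 1.3]{Zhang}}]
For $\alpha\in\Hv^{m-1}(Y,\Z)$, let $s_\Z(\alpha)$ be an \emph{integral lift}, meaning the image in $H^m(U,\R)$ of a class in $H^m(U,\Z)$ with residue $\alpha$. \emph{Schnell's map} is
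\[
\alpha\mapsto s_\R(\alpha)-s_\Z(\alpha)\in J_0(X,\R):=H_0^m(X,\R)/\operatorname{im}H_0^m(X,\Z).
\]
\end{definition}

\subsection{Main Theorem}
Since $\iota_*$ is the transpose of $\iota^*$, the pairing
\begin{equation}\label{Eqn_Pairing}
\Hp^m(X)\times H_0^m(X)\to\C,\qquad\langle\omega,c\rangle=\int_X\omega\wedge c,
\end{equation}
is perfect. It is defined over $\R$, and $\Hp^m(X)=F^n\oplus\overline{F^n}$. So $c\mapsto\langle\,\cdot\,,c\rangle$ is a real isomorphism from $H_0^m(X,\R)$ onto $(F^n\Hp^m(X))^\vee$. By Poincar\'e duality it takes the integral classes onto the periods. In this way we identify $J_0(X,\R)$ with $J_{\prim}(X)$, as in \cite[Section 5]{Zhang}.

Schnell asked whether the two maps are equal. Zhang answered the question as follows.

\begin{theorem}[cf. {\cite[Theorem 1.5]{Zhang}}]\label{Thm_Main}
The maps of Zhao and Schnell are equal. Their common value on $\alpha\in\Hv^{m-1}(Y,\Z)$ is, modulo periods, the functional
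\begin{equation}\label{Eqn_Formula}
[\omega]\mapsto-\int_X\omega\wedge\varphi-\int_Yd^c\sigma\wedge\psi.
\end{equation}
Here $\psi$ is any closed form representing $\alpha$, and $\varphi$ is any closed form with a log pole along $Y$ that has residue $\psi$ and represents an integral lift of $\alpha$; such a form exists. The form $\omega$ is any closed form of pure type with class in $F^n\Hp^m(X)$, and $\sigma$ is any form on $Y$ with $dd^c\sigma=\omega|_Y$.
\end{theorem}

In \cite{Zhang} the second term of \eqref{Eqn_Formula} is printed with a plus sign. That term is zero when $\psi$ is harmonic, but for general $\psi$ the minus sign is necessary (Appendix \ref{Section_Sign}).

Zhang's proof, the only earlier one that we know of, passes through $H^m(X,Y)$. It computes the Hodge filtration of that group from a mapping cone, and shows that $\omega\mapsto(\omega,d^c\sigma)$ is its real splitting. It then makes the pairing with $H^m(U)$ explicit by comparing three models of relative cohomology, proves that this pairing is a duality of mixed Hodge structures, and transfers the splitting across the duality.

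We need none of these steps, because both of Schnell's lifts are already present in \eqref{Eqn_Zhao}:
\[
s_\R(\alpha)=[T_\alpha|_U],\qquad s_\Z(\alpha)=[-\Gamma|_U].
\]
The two remaining terms of \eqref{Eqn_Zhao} come from a current supported on $Y$, which makes $T_\alpha+\Gamma$ closed and does not change it on $U$.

The tools have earlier sources. Completing a chain to a closed current is how Abel-Jacobi classes are computed in Deligne homology \cite{Jan}, \cite[Remark 2.3]{KLM}. Abel-Jacobi maps for topological cycles were defined through the Hodge decomposition of currents by Harvey, Lawson and Zweck \cite[Section 12]{HLZ} and by Caib\u{a}r and Clemens \cite[Section 2]{CC}. For algebraic cycles, the relation between Green currents and real mixed Hodge structures appears in Hain's work on heights \cite{Hain}. A count of types like the one below was used by Zhang for Hodge classes \cite[Corollaries 4.9 and 4.10]{Zhang}. What we add is the identity $s_\R(\alpha)=[T_\alpha|_U]$ for classes of every type, and the resulting direct proof of the theorem.

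\medskip
\textbf{Structure of the paper.} Section \ref{Section_Prelim} states the textbook facts that we use. Section \ref{Section_Current} proves one lemma on currents and identifies the real splitting. Section \ref{Section_Proof} deduces Theorem \ref{Thm_Main}. Appendix \ref{Section_Sign}, which the proof does not use, discusses the sign.

\section{Preliminaries}\label{Section_Prelim}

\subsection{$\partial\bar\partial$-Lemma}\label{Section_ddbar}
Put $d^c=i(\bar\partial-\partial)$. On a compact K\"ahler manifold, every exact $(p,q)$-form equals $dd^c\sigma$ for some $\sigma$ of type $(p-1,q-1)$ \cite[p.~149]{GH}. It therefore also equals $d\tau$, where $\tau=-2i\partial\sigma$ has type $(p,q-1)$.

\subsection{Cohomology of Hyperplane Complement}\label{Section_U}
A \emph{log form} is a smooth form $\varphi$ on $U$ that can be written near each point of $Y$ as
\[
\varphi=\eta\wedge\frac{dz}{2\pi i\,z}+\eta',
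\]
where $z$ is a local equation of $Y$ and $\eta,\eta'$ are smooth across $Y$. It is integrable on $X$. Its \emph{residue} is the form $\psi=\eta|_Y$. Taking residues commutes with $d$.

Log forms compute $H^*(U)$, and their residues induce the map $\Res$ of \eqref{Eqn_Gysin}. The subspace $F^{a+1}H^m(U)$ consists of the classes of closed log forms with at least $a+1$ holomorphic differentials in every term \cite[Section 3.2]{Deligne}, \cite[Chapter 8]{Voisin}. The residue of such a form has at least $a$ holomorphic differentials in every term.

Let $\varphi$ be a closed log $m$-form with residue $\psi$, and let $V_\varepsilon$ be the tube of radius $\varepsilon$ around $Y$. For every smooth $(m-1)$-form $u$ on $X$, Stokes' theorem on $X\setminus V_\varepsilon$ and integration over the normal circles give
\begin{equation}\label{Eqn_Cauchy}
\int_Xdu\wedge\varphi=-\lim_{\varepsilon\to0}\int_{\partial V_\varepsilon}u\wedge\varphi=-\int_Yu\wedge\psi.
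\end{equation}

We also recall how $s_\R$ is defined. The maps in \eqref{Eqn_Gysin} are strict for $F$ and $\overline F$. So a class $\alpha\in\Hv^{m-1}(Y)$ of type $(a,b)$ has one lift in $F^{a+1}$ and one in $\overline{F^{b+1}}$. Their difference lies in $H_0^m(X)=F^{a+1}H_0^m(X)\oplus\overline{F^{b+1}H_0^m(X)}$. Hence $\alpha$ has exactly one lift in $F^{a+1}\cap\overline{F^{b+1}}$, and this lift is $s_\R(\alpha)$.

\subsection{Currents and Lefschetz Duality}\label{Section_LD}
By a \emph{current} on an oriented manifold $M$ we mean a linear functional on the compactly supported smooth forms of a fixed degree. Continuity will play no role. A smooth chain acts by integration, and a locally integrable form $\varphi$ acts by $w\mapsto\int_Mw\wedge\varphi$.

A current $K$ is \emph{closed} if $K(du)=0$ for all compactly supported $u$. By Poincar\'e duality, it then has a unique class $[K]\in H^*(M)$ such that $K(w)=\int_Mw\wedge[K]$ for all closed compactly supported $w$. This class is compatible with restriction to open sets.

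Lefschetz duality is the isomorphism $H_m(X,Y;\Z)\cong H^m(U,\Z)$ \cite[Chapter VI, Sections 8 and 9]{Bredon}. It sends a relative cycle $\Gamma$ to a class whose image in $H^m(U)$ is $[\Gamma|_U]$ and whose residue is Poincar\'e dual to $-\partial\Gamma$. The sign depends on conventions, and Lemma \ref{Lemma_Residue}(ii) confirms it for ours.

\section{Zhao's Current and Real Splitting}\label{Section_Current}

We take formula \eqref{Eqn_Cauchy} as a definition.

\begin{definition}
Let $K$ be a current on the $m$-forms of $X$, and $S$ a closed current on the $(m-1)$-forms of $Y$. We say that $K$ \emph{has residue} $S$ if
\[
K(du)=-S(u|_Y)\quad\text{for every smooth $(m-1)$-form $u$ on $X$.}
\]
In that case $K|_U$ is closed, so it has a class $[K|_U]\in H^m(U)$.
\end{definition}

We use three examples and their differences.
\begin{itemize}
\item A closed log $m$-form $\varphi$ has its usual residue $\psi$, by \eqref{Eqn_Cauchy}.
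\item Zhao's current $T_\alpha$ has residue $h_\alpha$, by \eqref{Eqn_T}.
\item If $\partial\Gamma=\gamma$ lies in $Y$, then $-\Gamma$ has residue $\gamma$, by Stokes' theorem.
\end{itemize}

\begin{lemma}\label{Lemma_Residue}
Suppose that $K$ has residue $S$.
\begin{enumerate}
\item[(i)] If $[S]=0$, then $[K|_U]\in H_0^m(X)$. Moreover, for every closed $m$-form $\omega$ on $X$ and every form $\tau$ on $Y$ with $\omega|_Y=d\tau$,
\begin{equation}\label{Eqn_Key}
\big\langle\omega,[K|_U]\big\rangle=K(\omega)+S(\tau).
\end{equation}
\item[(ii)] In general, $\Res[K|_U]=[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $S$ vanishes on closed forms, $R(dv):=S(v)$ is a well-defined functional on the exact $m$-forms of $Y$. Extend it linearly to all $m$-forms, and put
\[
C(w)=K(w)+R(w|_Y).
\]
Then $C(du)=-S(u|_Y)+S(u|_Y)=0$, so $C$ is a closed current on $X$. It agrees with $K$ on $U$. Hence $[K|_U]$ is the restriction of $[C]\in H^m(X)$, and its pairing with $\omega$ is $C(\omega)=K(\omega)+S(\tau)$.

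(ii) The current $S$ vanishes on restrictions of closed forms of $X$, so $[S]\in\Hv^{m-1}(Y)$. By \eqref{Eqn_Gysin} there is a closed log form $\varphi$ with $\Res[\varphi]=[S]$. Now apply (i) to $K-\varphi$.
\end{proof}

\begin{proposition}\label{Prop_Split}
For every $\alpha\in\Hv^{m-1}(Y)$, we have $[T_\alpha|_U]=s_\R(\alpha)$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lemma_Residue}(ii), the class $e(\alpha)=[T_\alpha|_U]-s_\R(\alpha)$ lies in $H_0^m(X)$. The map $e$ is linear and commutes with conjugation. As the pairing \eqref{Eqn_Pairing} is perfect, it suffices to show that $\langle\omega,e(\alpha)\rangle=0$ when $\alpha$ has type $(a,b)$ and $\omega$ is a harmonic $(p,q)$-form with class in $\Hp^m(X)$. We have
\[
(a+p)+(b+q)=2m-1,
\]
so one of the two summands is at least $m$. After conjugating both $\alpha$ and $\omega$ if necessary, we may assume that $a+p\ge m$.

By \eqref{Eqn_sR}, we can represent $s_\R(\alpha)$ by a closed log form $\varphi$ with at least $a+1$ holomorphic differentials. Its residue $\psi$ represents $\alpha$. By Section \ref{Section_ddbar}, we can write $\omega|_Y=d\tau$ with $\tau$ of type $(p,q-1)$. The current $T_\alpha-\varphi$ has the exact residue $h_\alpha-\psi$, so \eqref{Eqn_Key} gives
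\[
\langle\omega,e(\alpha)\rangle=T_\alpha(\omega)-\int_X\omega\wedge\varphi+\int_Y\tau\wedge(h_\alpha-\psi).
\]
The first term is zero because $d^*\omega=0$. The two integrands have at least $p+a+1>\dim X$ and $p+a>\dim Y$ holomorphic differentials respectively, so they are zero as well.
\end{proof}

\section{Proof of the Main Theorem}\label{Section_Proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
Let $\alpha,\gamma,\Gamma,\omega,\tau$ be as in \eqref{Eqn_Zhao}. By Section \ref{Section_LD}, we may take $s_\Z(\alpha)=[-\Gamma|_U]$. By Proposition \ref{Prop_Split}, the current $T_\alpha+\Gamma$ then has class $s_\R(\alpha)-s_\Z(\alpha)$ on $U$. Its residue $h_\alpha-\gamma$ has class zero, so \eqref{Eqn_Key} gives
\begin{equation}\label{Eqn_Equal}
\big\langle\omega,s_\R(\alpha)-s_\Z(\alpha)\big\rangle
=T_\alpha(\omega)+\int_\Gamma\omega+\int_Y\tau\wedge h_\alpha-\int_\gamma\tau.
\end{equation}
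The right side is Zhao's formula \eqref{Eqn_Zhao}. This proves that the two maps are equal.

Now let $\psi,\varphi,\omega,\sigma$ be as in \eqref{Eqn_Formula}. Since $h_\alpha$ is $\partial$-closed and $\bar\partial$-closed, Stokes' theorem gives $\int_Yd^cv\wedge h_\alpha=0$ for every form $v$ on $Y$. By Section \ref{Section_ddbar}, $\omega$ is the sum of a harmonic form and a form $dd^cu$. Therefore
\[
T_\alpha(\omega)=-\int_Yd^cu\wedge h_\alpha=0\qquad\text{and}\qquad\int_Yd^c\sigma\wedge h_\alpha=0.
\]
So \eqref{Eqn_Key}, applied to $T_\alpha-\varphi$ with $\tau=d^c\sigma$, reads
\begin{equation}\label{Eqn_Exact}
\big\langle\omega,s_\R(\alpha)-[\varphi]\big\rangle=-\int_X\omega\wedge\varphi-\int_Yd^c\sigma\wedge\psi.
\end{equation}
As $[\varphi]$ is an integral lift of $\alpha$, this proves \eqref{Eqn_Formula}.

Finally, $\varphi$ exists by the usual adjustment, also made in \cite[Lemma 4.6]{Zhang}. Represent an integral lift by any closed log form $\varphi_1$. Its residue is $\psi+dv$ for some $v$. A partition of unity gives a log form $\chi$ with residue $v$, and we take $\varphi=\varphi_1-d\chi$.
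\end{proof}

\begin{remark}
The proof did not assume that Zhao's map is well defined. Equation \eqref{Eqn_Equal} shows that it is additive and independent of all choices, including the metric. Also, \eqref{Eqn_Equal} and \eqref{Eqn_Exact} are equalities of complex numbers. So if $[\varphi]=[-\Gamma|_U]$, then \eqref{Eqn_Zhao} and \eqref{Eqn_Formula} agree exactly, before any periods are divided out.
\end{remark}

\appendix
\section{The sign in the integral formula}\label{Section_Sign}

We check that \eqref{Eqn_Formula} cannot hold in general with a plus sign in its second term. Let $n\ge2$, and choose $\omega$ as in the theorem with $\omega|_Y\ne0$ as a form. For type $(n,n-1)$ this can be arranged by adding a $dd^c$-exact form. Let $v$ be any $(m-2)$-form on $Y$, and let $\chi$ be a log form with residue $v$. Then $\psi=dv$ and $\varphi=d\chi$ are admissible choices for $\alpha=0$. Since $m$ is odd, Stokes' theorem gives
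\[
\int_X\omega\wedge\varphi=\lim_{\varepsilon\to0}\int_{\partial V_\varepsilon}\omega\wedge\chi=\int_Y\omega\wedge v,
\qquad
\int_Yd^c\sigma\wedge\psi=-\int_Y\omega\wedge v.
\]
Thus \eqref{Eqn_Formula} is zero, as it should be. With a plus sign it would equal $-2\int_Y\omega\wedge v$. This takes every complex value as $v$ varies, whereas $\omega$ has only countably many periods.

The other differences from the printed statement of \cite[Theorem 1.5]{Zhang} only make its conventions explicit. The factor $2\pi i$ in the residue is suppressed there. The conditions that $\varphi$ be closed and integral are those of \cite[Theorem 4.7]{Zhang}, and our period lattice is that of \cite[Section 5]{Zhang}.

\end{document}
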